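# A short proof of Sjöstrand's calculus for weighted normed symbol spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Sjöstrand's theorems on effective kernels, $L^2$-boundedness, composition and Schatten classes for Weyl operators with symbols in weighted normed spaces. The construction of a dual partition of unity, which rests on the Beals lemma, is replaced by the geometric mean of two elementary estimates.

**Résumé.** Nous donnons des démonstrations courtes des théorèmes de Sjöstrand sur les noyaux effectifs, la continuité $L^2$, la composition et les classes de Schatten pour des symboles dans des espaces normés à poids. La construction d'une partition de l'unité duale, fondée sur le lemme de Beals, est remplacée par la moyenne géométrique de deux estimations élémentaires.

**Contents**

1. Introduction
2. Symbol spaces
3. Effective kernels and $L^2$-boundedness
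4. Composition
5. $C_p$ classes
6. Further generalizations

## 1 Introduction

This note concerns the calculus of pseudodifferential operators with rough symbols that J. Sjöstrand developed in [Sj08], extending his algebra from [Sj94]. Let $E=T^*\mathbf R^n$, let $m$ be an order function on $E\times E^*$, and let $1=\sum_{\gamma\in\Gamma}\chi_\gamma$ be a partition of unity on that space by lattice translates of a Schwartz function. A symbol $a\in\mathcal S'(E)$ belongs to $\widetilde S(m)$ when
$$\|\chi_\gamma^w a\|_{L^2}\le C\,m(\gamma),\qquad \gamma\in\Gamma. \tag{1.1}$$
The main result of [Sj08] is that $a^w$ then behaves like an integral operator on $E$ whose kernel is dominated by
$$M(x,y)=m\Big(\frac{x+y}2,\,J^{-1}(y-x)\Big),$$
where $J$ is the Hamilton map. It is $L^2$-bounded if the operator with kernel $M$ is, and two such operators can be composed whenever their majorants can [Sj08, Theorems 3.1 and 4.2]. The boundedness assertion goes back to J.-M. Bony [Bo].

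The shortest proof known to us has two steps. One first converts (1.1) into a pointwise bound on a Bargmann or short time Fourier transform of $a$. One then recognizes that transform as the matrix of $a^w$ between coherent states. The second step is a brief computation, found in K. Gröchenig [Gr06] and in [Sj08, Section 5]; see also Gröchenig and C. Heil [GrHe].

The difficulty is in the first step. Although $a=\sum\chi_\gamma^wa$, the bound (1.1) does not quantify how well each term is localized near $\gamma$, so it cannot simply be summed. Sjöstrand therefore constructs a Schwartz symbol $\psi$ with $\sum\psi_\gamma^w\chi_\gamma^w=1$ [Sj08, Lemma 2.3]. This uses the composition calculus and $L^2$-boundedness for smooth symbols, the inversion of an operator close to the identity, and the Beals lemma to show that the inverse is pseudodifferential. M. Hitrik and R. Johnson [HiJo], who revisited the theory and added a uniqueness statement for the product, take the first step from [Sj08].

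Related norm equivalences for modulation and coorbit spaces are due to M. Dörfler and Gröchenig [DoGr], J. L. Romero [Ro] and E. Skrettingland [Sk]. They use Gabor frame theory or the method of atomic decompositions.

In Section 2 we carry out the first step without a symbolic calculus and without inverting any operator. Let $A$ be the best constant in (1.1) and $F$ the best constant in the desired pointwise bound. Each term $\chi_\gamma^wa$ satisfies one estimate by $A$, with no decay, and one by $F$, with rapid decay. Their geometric mean is summable and gives $F\le C\sqrt{AF}$. Absorption arguments of this type are classical for maximal functions, see J. Peetre [Pe] and [BuPaTa]. Our contribution is to observe that such an argument makes the dual partition unnecessary.

In Sections 3 and 4 we deduce the kernel, boundedness and composition theorems, including the uniqueness statement of [HiJo]. These deductions follow the known second step and are written out in full.

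The last two sections shorten the proofs of the remaining theorems of [Sj08]. In Section 5 the Schatten class criterion is obtained by the familiar device of averaging over a lattice cell. This replaces the local holomorphic factorization, Cauchy estimates and Dirichlet eigenfunction expansions of the original proof. In Section 6 the results for general sequence spaces become corollaries of the earlier ones, by a choice of order function adapted to the symbol.

Apart from elementary Fourier analysis, we use only the Schwartz kernel theorem and the variational formula for Schatten norms. No result of [Sj08] is assumed.

## 2 Symbol spaces

An *order function* on a Euclidean space is a function $m>0$ such that
$$m(\rho)\le C_0\langle\rho-\mu\rangle^{N_0}m(\mu)\quad\text{for all }\rho,\mu, \tag{2.1}$$
where $\langle\rho\rangle=(1+|\rho|^2)^{1/2}$. Order functions are understood to be measurable when we integrate them. By Peetre's inequality, $\langle\cdot\rangle^s$ satisfies (2.1) with constants $2^{|s|/2}$ and $|s|$.

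The constants implicit in $\lesssim$ and $\asymp$ may depend on dimensions, lattices and the fixed Schwartz functions below. *They depend on an order function only through $C_0$ and $N_0$.* We write $\|\cdot\|$ for the $L^2$ norm and $(u|v)$ for the scalar product, antilinear in $v$ and extended to distributions.

Fix a lattice $\Gamma\subset\mathbf R^{2d}=T^*\mathbf R^d$ and $\chi\in\mathcal S(\mathbf R^{2d})$ whose translates $\chi_\gamma=\chi(\cdot-\gamma)$, $\gamma\in\Gamma$, have sum $1$. The Weyl quantization $\chi_\gamma^w$, recalled in (2.3), has its integral kernel in $\mathcal S$, so it maps $\mathcal S'$ into $\mathcal S$.

**Definition 2.1** ([Sj08]). For an order function $m$ on $\mathbf R^{2d}$, the space $\widetilde S(m)$ consists of the $u\in\mathcal S'(\mathbf R^d)$ for which
$$\|u\|_{\widetilde S(m)}=\sup_{\gamma\in\Gamma}\frac{\|\chi_\gamma^wu\|}{m(\gamma)}<\infty .$$

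Choose a window $g\in\mathcal S(\mathbf R^d)$, normalized by $\|g\|^2=(2\pi)^{-d}$. For $x=(x',x'')\in\mathbf R^{2d}$ put
$$g_x(s)=e^{ix''\cdot s}g(s-x'),\qquad Vu(x)=V_gu(x)=(u|g_x).$$
Thus $Vu$ is the partial Fourier transform in $s$ of $u(s)\overline{g(s-x')}$. It follows that $V:\mathcal S\to\mathcal S$ is continuous, and Parseval's formula gives
$$(u|v)=\int Vu(x)\,\overline{Vv(x)}\,dx \tag{2.2}$$
when one of $u,v$ is in $\mathcal S$ and the other in $\mathcal S'$ (see also [Gr01, Sections 3.2 and 11.2]). For $u\in\mathcal S'$ the function $Vu$ is continuous and polynomially bounded, since each Schwartz seminorm of $g_x$ grows at most polynomially. We also have $|(g_y|g_x)|=|Vg(x-y)|$.

The Weyl quantization of $a\in\mathcal S'(\mathbf R^{2d})$ is given, for $u,v\in\mathcal S$, by
$$(a^wu|v)=(a|W(v,u)),\qquad W(v,u)(t,\tau)=\frac1{(2\pi)^{d}}\int e^{-ir\cdot\tau}\,v\big(t+\tfrac r2\big)\,\overline{u\big(t-\tfrac r2\big)}\,dr. \tag{2.3}$$
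Here $W(v,u)\in\mathcal S$, and $1^w$ is the identity. Set
$$K_a(x,y)=(a^wg_y|g_x).$$
If one of $a,u$ is in $\mathcal S$ and the other in $\mathcal S'$, then (2.2), applied to $u$ and $(a^w)^*g_x$, reads
$$V(a^wu)(x)=\int K_a(x,y)\,Vu(y)\,dy. \tag{2.4}$$
Let $J(x',x'')=(x'',-x')$, and let $q$ be the linear bijection
$$q(x,y)=\Big(\frac{x+y}2,\,J^{-1}(y-x)\Big).$$
The next identity is the one used in [Gr06].

**Lemma 2.2.** *Let $G$ be the nonzero Schwartz function $W(g,g)$. For every $a\in\mathcal S'(\mathbf R^{2d})$,*
$$|K_a(x,y)|=|V_Ga(q(x,y))|.$$

**Proof.** Put $z=(x+y)/2$. Replacing $r$ by $r+x'-y'$ in (2.3), we find
$$W(g_x,g_y)(t,\tau)=e^{i(x''-y'')\cdot t+i(y'-x')\cdot(\tau-z'')}\,G(t-z',\tau-z'').$$
Since $J^{-1}(y-x)=(x''-y'',y'-x')$, this is $G_{q(x,y)}$ times a constant of modulus one. $\square$

We come to the main step.

**Proposition 2.3.** *Let $m$ be an order function on $\mathbf R^{2d}$ and let $u\in\mathcal S'(\mathbf R^d)$. The quantities*
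$$A=\sup_{\gamma\in\Gamma}\frac{\|\chi_\gamma^wu\|}{m(\gamma)},\qquad F=\sup_{x\in\mathbf R^{2d}}\frac{|Vu(x)|}{m(x)}$$
*are finite simultaneously, and $A\asymp F$.*

**Proof.** Translating a symbol by $\gamma$ translates the modulus of its $V_G$-transform by $(\gamma,0)=q(\gamma,\gamma)$. As $V_G\chi\in\mathcal S$, Lemma 2.2 gives, for every $N$,
$$|K_{\chi_\gamma}(x,y)|=|V_G\chi(q(x-\gamma,y-\gamma))|\le C_N\langle x-\gamma\rangle^{-2N}\langle y-\gamma\rangle^{-N}. \tag{2.5}$$
Since $\sum|\chi_\gamma|$ is bounded and $\sum\chi_\gamma=1$, dominated convergence in (2.3) shows that $\sum_\gamma K_{\chi_\gamma}(x,y)=(g_y|g_x)$. By (2.4) and (2.2), the functions $h_\gamma=V(\chi_\gamma^wu)$ therefore satisfy
$$h_\gamma(x)=\int K_{\chi_\gamma}(x,y)\,Vu(y)\,dy,\qquad \sum_\gamma h_\gamma(x)=Vu(x). \tag{2.6}$$
The sum and the integral may be exchanged by (2.5), because $Vu$ is polynomially bounded.

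Suppose that $F<\infty$, and take $N=N_0+2d+1$. We have two estimates:
$$|h_\gamma(x)|\lesssim A\,m(\gamma),\qquad |h_\gamma(x)|\lesssim F\,m(\gamma)\langle x-\gamma\rangle^{-2N}. \tag{2.7}$$
The first is the Cauchy–Schwarz inequality for $(\chi_\gamma^wu|g_x)$. The second follows by inserting (2.5) and $|Vu(y)|\le C_0F\langle y-\gamma\rangle^{N_0}m(\gamma)$ into (2.6).

As $\|\chi_\gamma^wu\|=\|h_\gamma\|$, the second estimate gives $A\lesssim F$. The geometric mean of the two gives
$$|Vu(x)|\lesssim\sqrt{AF}\,\sum_\gamma m(\gamma)\langle x-\gamma\rangle^{-N}\lesssim\sqrt{AF}\;m(x).$$
Hence $F\lesssim\sqrt{AF}$, that is, $F\lesssim A$.

It remains to see that $A<\infty$ implies $F<\infty$. Choose $L\ge0$ with $Vu=\mathcal O(\langle\cdot\rangle^L)$. The weights $m_\varepsilon=m+\varepsilon\langle\cdot\rangle^L$ satisfy (2.1) with constants independent of $\varepsilon>0$, and $Vu/m_\varepsilon$ is bounded. Since $m_\varepsilon\ge m$, the case already treated gives $|Vu|\le CA\,m_\varepsilon$, where $C$ may depend on $L$ but not on $\varepsilon$. Letting $\varepsilon\to0$, we get $F<\infty$. $\square$

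In particular, up to equivalence of norms, $\widetilde S(m)$ is independent of $\Gamma$ and $\chi$. It contains $\mathcal S$, because $1/m$ is polynomially bounded. By rescaling, the proposition holds for every nonzero Schwartz window.

## 3 Effective kernels and $L^2$-boundedness

From now on $E=T^*\mathbf R^n$, and $g$ is a normalized window on $\mathbf R^n$. For an order function $m$ on $E\times E^*$ we write $M=m\circ q$, and similarly with indices and primes. Then $M$ is an order function on $E\times E$.

For $a\in\mathcal S'(E)$, the function $K_a$ is polynomially bounded by Lemma 2.2. From (2.2) and (2.4) we obtain
$$(a^wu|v)=\iint K_a(x,y)\,Vu(y)\,\overline{Vv(x)}\,dx\,dy,\qquad u,v\in\mathcal S(\mathbf R^n). \tag{3.1}$$
We call $K_a$ the *effective kernel* of $a^w$.

**Theorem 3.1.** *A symbol $a\in\mathcal S'(E)$ belongs to $\widetilde S(m)$ if and only if $K_a/M$ is bounded, and*
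$$\sup_{E\times E}\frac{|K_a|}{M}\asymp\|a\|_{\widetilde S(m)}. \tag{3.2}$$
*If the integral operator $\mathcal M$ with kernel $M$ is bounded on $L^2(E)$, then $a^w$ is bounded on $L^2(\mathbf R^n)$ for every $a\in\widetilde S(m)$, with norm $\lesssim\|\mathcal M\|_{L^2\to L^2}\|a\|_{\widetilde S(m)}$.*

**Proof.** Proposition 2.3, with $d=2n$ and the window $G$, together with Lemma 2.2, gives (3.2). By (3.1),
$$|(a^wu|v)|\lesssim\|a\|_{\widetilde S(m)}\iint M(x,y)\,|Vu(y)|\,|Vv(x)|\,dx\,dy.$$
The last assertion follows because $V$ is an isometry. $\square$

**Remark 3.2.** The effective kernels of [Sj08] correspond to Gaussian windows. Indeed, let $Tu(w)=C\int e^{i\phi(w,s)}u(s)\,ds$ be a unitary Bargmann transform, with $\phi$ quadratic, $\det\phi''_{ws}\ne0$ and $\operatorname{Im}\phi''_{ss}>0$. Let $x'\in\mathbf R^n$ be the point where $-\operatorname{Im}\phi(w,\cdot)$ attains its maximum $\Phi(w)$. Then $x''=-\phi'_s(w,x')$ is real, and $w\mapsto x$ is the identification of $\mathbf C^n$ with $E$ used there. Taylor's formula at $s=x'$ gives
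$$e^{-\Phi(w)}Tu(w)=c\,e^{i\theta(w)}V_gu(x),\qquad \overline{g(s)}=c'e^{\frac i2\phi''_{ss}s\cdot s},$$
with $\theta$ real and $c,c'>0$. So the effective kernel of $Ta^wT^*$ has modulus $c^2|K_a|$.

## 4 Composition

Let $m_1,m_2$ be order functions on $E\times E^*$, with a common exponent $N_0$. Define $m_3$ by
$$M_3(x,y)=\int_E M_1(x,z)\,M_2(z,y)\,dz. \tag{4.1}$$
In [Sj08] this weight is first written as an integral over an affine subspace of $(E\times E^*)^2$. That subspace is parametrized by $z\mapsto(q(x,z),q(z,y))$, and the two definitions differ only by a constant factor.

We have
$$M_1(x,z)M_2(z,y)\lesssim\langle x-\tilde x\rangle^{N_0}\langle y-\tilde y\rangle^{N_0}M_1(\tilde x,z)M_2(z,\tilde y).$$
Integration in $z$ shows that if $m_3$ is finite at one point, then it is finite everywhere and is an order function.

**Theorem 4.1.** *Suppose that (4.1) converges at one point. The Weyl product on $\mathcal S(E)$, defined by $(a_1\#a_2)^w=a_1^wa_2^w$, extends to a bilinear map $\widetilde S(m_1)\times\widetilde S(m_2)\to\widetilde S(m_3)$ satisfying*
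$$\|a_1\#a_2\|_{\widetilde S(m_3)}\lesssim\|a_1\|_{\widetilde S(m_1)}\|a_2\|_{\widetilde S(m_2)}. \tag{4.2}$$
*Its effective kernel is given by the absolutely convergent integral*
$$K_{a_1\#a_2}(x,y)=\int K_{a_1}(x,z)\,K_{a_2}(z,y)\,dz. \tag{4.3}$$

**Proof.** Let $a_j\in\widetilde S(m_j)$. The expression $\nu(u)=\int\langle y\rangle^{N_0}|Vu(y)|\,dy$ is a continuous seminorm on $\mathcal S(\mathbf R^n)$. By (2.2), (2.4) and (3.2),
$$|(a_1^wg_z|v)|\lesssim\|a_1\|_{\widetilde S(m_1)}\,\nu(v)\,M_1(0,z),\qquad |(a_2^wu|g_z)|\lesssim\|a_2\|_{\widetilde S(m_2)}\,\nu(u)\,M_2(z,0). \tag{4.4}$$
Since $M_3(0,0)<\infty$, the right hand side of
$$(a_3^wu|v)=\int(a_2^wu|g_z)\,(a_1^wg_z|v)\,dz \tag{4.5}$$
is a continuous sesquilinear form on $\mathcal S(\mathbf R^n)$. By the Schwartz kernel theorem, (4.5) defines a unique $a_3\in\mathcal S'(E)$, which depends bilinearly on $(a_1,a_2)$.

For Schwartz symbols, (2.2) identifies the integral with $(a_2^wu|(a_1^w)^*v)$. So $a_1\#a_2:=a_3$ extends the Weyl product. Taking $u=g_y$ and $v=g_x$ in (4.5) gives (4.3). Now (4.2) follows from (4.1) and (3.2). $\square$

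**Remark 4.2.** We also recover the uniqueness statement of [HiJo]. Say that a sequence converges *weakly* in $\widetilde S(m)$ if it is bounded there and converges in $\mathcal S'$. By Lemma 2.2 and dominated convergence in (2.2), a bounded sequence converges weakly to $a$ exactly when its effective kernels converge pointwise to $K_a$. Dominated convergence in (4.3) then shows that $\#$ takes pairs of weakly convergent sequences to weakly convergent sequences, and respects their limits.

It is the only extension with this property, since each $a\in\widetilde S(m)$ is a weak limit of Schwartz symbols. To see this, take a normalized window $h$ on $E$ and put $a^{(k)}=\int_{|\rho|\le k}V_ha(\rho)\,h_\rho\,d\rho\in\mathcal S(E)$. Then $a^{(k)}\to a$ in $\mathcal S'$ by (2.2). The sequence is bounded by Proposition 2.3, because
$$|V_ha^{(k)}|\le|V_ha|*|V_hh|\lesssim\|a\|_{\widetilde S(m)}\,m.$$

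The action of $a^w$ on distributions is handled in the same way. Let $m_2$ now be an order function on $E$, and suppose that $m_3(x)=\int M_1(x,z)m_2(z)\,dz$ is finite at one point. As before, $m_3$ is an order function. For $a\in\widetilde S(m_1)$ and $u\in\widetilde S(m_2)\subset\mathcal S'(\mathbf R^n)$, put
$$(a^wu|v)=\int Vu(z)\,(a^wg_z|v)\,dz,\qquad v\in\mathcal S. \tag{4.6}$$
By Proposition 2.3 and (4.4), the integral converges absolutely and defines $a^wu\in\mathcal S'$. By (2.2), this is the usual $a^wu$ when $u\in\mathcal S$. Taking $v=g_x$ shows that (2.4) remains valid, so Proposition 2.3 and (3.2) give
$$\|a^wu\|_{\widetilde S(m_3)}\lesssim\|a\|_{\widetilde S(m_1)}\|u\|_{\widetilde S(m_2)}. \tag{4.7}$$

## 5 $C_p$ classes

Let $C_p$, $1\le p\le\infty$, denote the Schatten–von Neumann classes, with $C_\infty$ the bounded operators. For a bounded operator $R$,
$$\|R\|_{C_p}=\sup\big\|\big((Re_j|f_j)\big)_j\big\|_{\ell^p}, \tag{5.1}$$
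where the supremum is over pairs of finite orthonormal systems, and $R\in C_p$ exactly when it is finite [Si, Chapter 2].

**Theorem 5.1.** *Let $m$ be an order function on $E\times E^*$ and let $\Lambda\subset E$ be a lattice. Suppose that every matrix $k$ on $\Lambda\times\Lambda$ with $|k|\le M$ lies in $C_p(\ell^2(\Lambda))$, with norm at most $H$. Then $a^w\in C_p(L^2(\mathbf R^n))$ for every $a\in\widetilde S(m)$, and*
$$\|a^w\|_{C_p}\lesssim H\,\|a\|_{\widetilde S(m)}.$$

**Proof.** Let $Q$ be a fundamental parallelepiped of $\Lambda$. For $s,t\in Q$ put
$$U_su=\big(Vu(\alpha+s)\big)_{\alpha\in\Lambda},\qquad k_{s,t}=\big(K_a(\alpha+s,\beta+t)\big)_{\alpha,\beta\in\Lambda}.$$
For a finitely supported sequence $c$,
$$\Big\|\sum_\alpha c_\alpha g_{\alpha+s}\Big\|^2\le\sum_{\alpha,\beta}|c_\alpha||c_\beta|\,|Vg(\beta-\alpha)|\le\|c\|_{\ell^2}^2\sum_\alpha|Vg(\alpha)|.$$
By duality, $U_s:L^2\to\ell^2$ is bounded uniformly in $s$. Since $Q$ is bounded, (3.2) gives $|k_{s,t}|\lesssim\|a\|_{\widetilde S(m)}M$ on $\Lambda\times\Lambda$. Hence
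$$\|U_s^*k_{s,t}U_t\|_{C_p}\lesssim H\|a\|_{\widetilde S(m)},\qquad s,t\in Q.$$
Cutting the integral (3.1) into cells, we obtain
$$(a^wu|v)=\iint_{Q\times Q}(U_s^*k_{s,t}U_tu|v)\,ds\,dt. \tag{5.2}$$
Thus $a^w$ is bounded, and (5.2) extends to $u,v\in L^2$. We conclude by (5.1) and Minkowski's integral inequality. $\square$

The theorem also holds if $C_\infty$ is taken to mean the compact operators. In that case, dominated convergence in (5.2) gives $(a^wu_j|v_j)\to0$ whenever $u_j\to0$ weakly in $L^2$ and $v_j$ is bounded.

## 6 Further generalizations

Let $B\ne\{0\}$ be a Banach space of functions on a lattice $\Gamma\subset\mathbf R^{2d}$. As in [Sj08, Section 7], we assume that translations act isometrically on $B$ and that $B$ is *solid*: if $b\in B$ and $|c|\le|b|$, then $c\in B$ and $\|c\|_B\le C\|b\|_B$. Comparing $b$ with its restrictions to single points shows that $B$ embeds continuously in $\ell^\infty$. Implicit constants may now depend on $B$ as well.

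We write $mB$ for the space with norm $\|k/m\|_B$. The space $\widetilde S(m,B)$ consists of the $a\in\mathcal S'(\mathbf R^d)$ for which $(\|\chi_\gamma^wa\|)_{\gamma\in\Gamma}\in mB$, with the corresponding norm. If $m'$ is an order function whose restriction to $\Gamma$ lies in $mB$, solidity gives
$$\|a\|_{\widetilde S(m,B)}\lesssim\|m'\|_{mB}\,\|a\|_{\widetilde S(m')}. \tag{6.1}$$
The next lemma shows that every element of $\widetilde S(m,B)$ arises in this way. The smoothing in its proof is the one applied to functions of the frequency variable in the introduction of [Sj08]. Compare also the dominating sequences of [GrRz].

**Lemma 6.1.** *For every nonzero $a\in\widetilde S(m,B)$ there is an order function $m'$, with constants in (2.1) independent of $a$, such that*
$$\|a\|_{\widetilde S(m')}\le1,\qquad\|m'\|_{mB}\lesssim\|a\|_{\widetilde S(m,B)}.$$

**Proof.** The sequence $b(\gamma)=\|\chi_\gamma^wa\|/m(\gamma)$ is bounded, and it is nonzero by Proposition 2.3. Fix $N>2d$ and set
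$$m'(\rho)=m(\rho)\sum_{\gamma\in\Gamma}\langle\rho-\gamma\rangle^{-N}b(\gamma). \tag{6.2}$$
By Peetre's inequality, $m'$ satisfies (2.1) with constants $2^{N/2}C_0$ and $N_0+N$. On $\Gamma$ we have $m'\ge mb$, which is the first estimate. On $\Gamma$ we also have $m'/m=\sum_\gamma\langle\gamma\rangle^{-N}b(\cdot-\gamma)$. This series converges absolutely in $B$, which gives the second estimate. $\square$

Spaces $B,\widetilde B$ on lattices $\Gamma,\widetilde\Gamma$ are called equivalent if the kernel $\langle\tilde\gamma-\gamma\rangle^{-N}$ maps each boundedly into the other, for some $N>2d$. By (6.2), Proposition 2.3 and (6.1), equivalent spaces define the same $\widetilde S(m,B)$, whatever the partitions of unity.

Now fix a lattice $\Lambda\subset E$. We use $\Lambda$ for distributions on $\mathbf R^n$ and $q(\Lambda\times\Lambda)$ for symbols on $E$. Functions on the latter lattice are identified, through $q$, with matrices on $\Lambda\times\Lambda$. Below, all weights are order functions and all sequence spaces are as above.

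**Theorem 6.2.**

*(i) Suppose that matrix multiplication converges absolutely and defines a bounded bilinear map $m_1B_1\times m_2B_2\to m_3B_3$. Then (4.5) and (4.3) converge absolutely and define a bounded bilinear map*
$$\#:\widetilde S(m_1,B_1)\times\widetilde S(m_2,B_2)\to\widetilde S(m_3,B_3).$$

*(ii) Make the same assumption for the product of a matrix and a vector, with $m_2,m_3$ defined on $E$ and $B_2,B_3$ on $\Lambda$. Then (4.6) and (2.4) converge absolutely, and $(a,u)\mapsto a^wu$ is bounded from $\widetilde S(m_1,B_1)\times\widetilde S(m_2,B_2)$ to $\widetilde S(m_3,B_3)$.*

*(iii) If $mB$ embeds continuously in $C_p(\ell^2(\Lambda))$, then $a\mapsto a^w$ is bounded from $\widetilde S(m,B)$ to $C_p(L^2(\mathbf R^n))$.*

**Proof.** (i) Let $a_1,a_2$ have norm one, and let $m_1',m_2'$ be given by Lemma 6.1. Define $m_3'$ from these weights by (4.1). Since $M_1',M_2'$ are order functions with uniform constants,
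$$M_3'(\alpha,\beta)\lesssim\sum_{\lambda\in\Lambda}M_1'(\alpha,\lambda)\,M_2'(\lambda,\beta),\qquad\alpha,\beta\in\Lambda.$$
By the hypothesis and solidity, $m_3'$ is finite and $\|m_3'\|_{m_3B_3}$ is bounded independently of $a_1,a_2$. Theorem 4.1 gives $\|a_1\#a_2\|_{\widetilde S(m_3')}\lesssim1$, and (6.1) gives the required bound. Formula (4.5) does not involve the auxiliary weights, so the product is well defined and bilinear.

(ii) Omit the variable $\beta$ in this argument, and use (4.7) in place of Theorem 4.1.

(iii) Let $m'$ be associated with $a\neq0$ by Lemma 6.1. Every matrix dominated by $M'$ has norm $\lesssim\|a\|_{\widetilde S(m,B)}$ in $mB$. So Theorem 5.1 applies to $m'$ with $H=C\|a\|_{\widetilde S(m,B)}$, where $C$ is independent of $a$. $\square$

In [Sj08] the conclusions of (i) and (ii) are also expressed in terms of amalgam spaces: the suprema of $|K_{a_1\#a_2}|/M_3$, respectively $|V(a^wu)|/m_3$, over the lattice cells form an element of $B_3$. This is contained in the proof. These functions are dominated by the order functions $M_3'/M_3$ and $m_3'/m_3$, whose restrictions to the lattice belong to $B_3$.
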